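\documentclass{PoS}
\usepackage{amsmath,slashed}

\title{Isospin asymmetry of $B\to K^*\gamma$ without an endpoint cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\ShortTitle{Isospin asymmetry without an endpoint cutoff}

\abstract{
The isospin asymmetry $\Delta_0$ of $B\to K^*\gamma$ is one of the observables with which SuperIso constrains supersymmetry. Its factorization formula contains a divergent integral, modelled by a cutoff and a free phase, and uncalculated $O(\alpha_s)$ annihilation terms, modelled by an arbitrary scale. We calculate both, up to corrections of relative order $1/N^2$ for $N$ colors. The soft region responsible for the divergence factorizes into the ordinary $K^*$ and $B$ distribution amplitudes, which fixes its size and its strong phase. In the Standard Model we find $\Delta_0=(6.0\pm1.1)\%$, before higher power corrections.
}

\begin{document}

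\section{Introduction}
A flavor observable constrains new physics only as far as its hadronic part is under control. SuperIso \cite{source,superiso} evaluates the isospin asymmetry of $B\to K^*\gamma$ with the QCD factorization formula of Kagan and Neubert \cite{kn}, which leaves two problems open. The chromomagnetic contribution has an endpoint divergence, and the dominant annihilation amplitude is known only at tree level.

Later factorization analyses added penguin loops and soft emission \cite{fm,bfs,bjz}, but to our knowledge neither problem has been solved. Finite chromomagnetic amplitudes have been obtained by other methods: with transverse-momentum dependent wave functions \cite{kms}, and with light-cone sum rules, which assume quark-hadron duality \cite{dlz}. The sum rule analysis leads to the reference prediction $\Delta_0=(4.9\pm2.6)\%$ \cite{lz}.

Here we solve both problems within factorization, at leading order in the number of colors and with no new hadronic function. We use two ideas from other processes. A four-quark operator on a light ray was found in the inclusive decay, and estimated there by vacuum insertion, in \cite{lnp}. The spectator momentum was retained in the gluon propagator of hadronic annihilation amplitudes in \cite{lsww}. In addition, the charge-symmetric part of our one-loop kernel is known from $h\to V\gamma$ \cite{wy,koenig}, and serves as a check.

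\section{Isospin asymmetry in SuperIso}
The $\bar B^0$ and $B^-$ amplitudes differ when the photon couples to the light quark line of flavor $q$ and charge $Q_q$. One has $\Delta_0=\mathrm{Re}(b_d-b_u)$, with \cite{source,kn}
\begin{equation}
b_q=\frac{12\pi^2f_B\,Q_q}{\overline m_b\,T_1\,a_7^c}\left(\frac{f_{K^*}^\perp}{\overline m_b}\,K_1+\frac{f_{K^*}m_{K^*}}{6\lambda_Bm_B}\,K_{2q}\right)\;,
\label{bq}
\end{equation}
where $T_1$ is the $B\to K^*$ tensor form factor and $a_7^c=C_7+O(\alpha_s)$. We use the operator basis of \cite{kn,bbns}, in which $C_1\simeq1$, and the NDR scheme. $C_8$ is the effective chromomagnetic coefficient, $\lambda_p=V_{ps}^*V_{pb}$ and $a_s=C_F\alpha_s/(4\pi)$.

Let $y$ be the momentum fraction of the antiquark in the $\bar K^*$, and $\bar y=1-y$. The twist-two distribution amplitude $\phi_\perp$ enters through
\begin{equation}
\psi(y)=\frac{\phi_\perp(y)}{3y}=2\bar y\left[1+3a_1^\perp(1-2y)+6a_2^\perp(1-5y+5y^2)+\dots\right]\;.
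\label{psi}
\end{equation}
In \cite{kn} the $C_8$ term of $K_1$ is proportional to
\begin{equation}
X_\perp^{\rm KN}=\int_0^1dy\,\psi(y)\left(1+\frac1y\right)\;,\qquad
\int_0^1\frac{dy}{y}\to X=(1+\varrho e^{i\varphi})\ln\frac{m_B}{\Lambda_h}\;.
\label{cutoff}
\end{equation}
The replacement is a model for the divergence, with $\Lambda_h=0.5$~GeV, $\varrho\le1$ and $\varphi$ arbitrary. The $O(\alpha_sC_{3\cdots6})$ terms are represented only by their logarithms $\ln(\mu/\mu_0)$, with an arbitrary scale $\mu_0$.

\section{Spectator-dependent amplitudes}
Our result for the coefficients in Eq.~(\ref{bq}) is
\begin{eqnarray}
K_1&=&-\int_0^1dy\,\psi(y)\left\{\Big(C_6+\frac{C_5}{N}\Big)\big[1+a_st(y)\big]+\frac{a_s}{N}\,{\cal P}(y)\right\}+\frac{a_s}{N}\,\frac{\overline m_b^2}{m_B^2}\,C_8X_\perp\;,\label{K1}\\
K_{2q}&=&R\left\{C_4+\frac{C_3}{N}+\delta_{qu}\frac{\lambda_u}{\lambda_c}\Big(C_1+\frac{C_2}{N}\Big)+\frac{a_s}{N}\int_0^1dy\,g(y)\,{\cal P}(y)\right\}\;.\label{K2}
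\end{eqnarray}
The new ingredients are
\begin{eqnarray}
X_\perp&=&\int_0^1dy\,\psi(y)\left[1+\int_0^\infty d\omega\,\frac{\phi_+(\omega)}{y-\omega/m_B+i0}\right]\;,\label{X}\\
t(y)&=&\frac{2L\ln y+\ln^2y}{1-y}-3\;,\qquad L=\ln\frac{m_B^2}{\mu^2}-i\pi\;.\label{t}
\end{eqnarray}
Here $\phi_+$ is the $B$ meson distribution amplitude \cite{gn}, which at this order is normalized to one and whose inverse moment is $1/\lambda_B$. The parameters $\Lambda_h$, $\varrho$, $\varphi$ and $\mu_0$ no longer appear.

The other ingredients are known. $R$ is the radiative correction to the $B\to\gamma$ form factor, defined in section~\ref{vec}. The weight $g$ is the twist-three combination $g_\perp^{(v)}-g_\perp^{\prime(a)}/4$ of \cite{kn}, asymptotically $3\bar y^2$. The penguin loops give \cite{bbns,fm}
\begin{eqnarray}
{\cal P}(y)&=&C_1\Big[\tfrac43\ell+\tfrac23-G(s_c,y)\Big]+C_3\Big[\tfrac83\ell+\tfrac43-G(0,y)-G(1,y)\Big]\nonumber\\
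&&+\,(C_4+C_6)\Big[\tfrac{20}3\ell-3G(0,y)-G(s_c,y)-G(1,y)\Big]\;,
\end{eqnarray}
with $\ell=\ln(m_b/\mu)$, $s_c=m_c^2/m_b^2$ and $G(s,y)=-4\int_0^1du\,u\bar u\ln(s-u\bar uy-i0)$.

These equations give $b_d-b_u$ at its first non-vanishing power of $\Lambda/m_b$, through $O(\alpha_s)$, and up to relative corrections $O(1/N^2)$. The derivation uses the usual power counting of QCD factorization. We keep one approximation of \cite{kn}: three-particle distribution amplitudes of the $K^*$ are dropped in the $O(\alpha_s)$ gluon-exchange part of $K_{2q}$, which we take over unchanged.

In the following the $\bar K^*$ has momentum $p$ and the photon has momentum $q=En$, with $E=m_B/2$, $n^2=0$ and $n\cdot p=m_B$. Their outgoing polarization vectors $\eta$ and $e$ are transverse to both $p$ and $q$.

\subsection{Chromomagnetic operator in the hard region}
The transition $b\to sg^*$ delivers a gluon of momentum $Q=q+k-l$ to the spectator antiquark, which enters with momentum $l$ and leaves with momentum $k$. The photon is emitted either after or before the gluon is absorbed, and the sum of the two graphs is proportional to
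\begin{equation}
\bar v(l)\left[\frac{\gamma_\alpha(\slashed q+\slashed k)\slashed e}{2k\cdot q}+\frac{\slashed e(\slashed q-\slashed l)\gamma_\alpha}{2l\cdot q}\right]v(k)\;
\bar u_s(1+\gamma_5)\gamma^\alpha\left[{\cal P}-\frac{2C_8\overline m_b\,\slashed Q}{Q^2+i0}\right]u_b\;.
\label{amp}
\end{equation}
The last factor is the penguin vertex, normalized as in \cite{bbns}. Terms proportional to $Q^\alpha$ cancel between the two graphs and have been omitted.

For $y=O(1)$ we set $k=yp$ and replace $v(k)\bar u_s$ by $\slashed\eta\slashed p\,\phi_\perp(y)$. The second graph vanishes for any $l$, since $\gamma_\alpha\slashed\eta\slashed p\gamma^\alpha=0$. In the first graph the $\slashed k$ term drops out. The matrix $\slashed q\slashed p(1+\gamma_5)$ has rank one and commutes with $\slashed e\slashed\eta$, so that $\slashed e\slashed\eta$ only supplies an overall helicity factor. With $\gamma_\alpha\slashed q\slashed p\gamma^\alpha=2m_B^2$ we are left with
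\begin{equation}
\psi(y)\;\bar v(l)(1-\gamma_5)\left[{\cal P}-\frac{2C_8\overline m_b(\slashed q+y\slashed p)}{Q^2+i0}\right]u_b\;.
\label{amp2}
\end{equation}
In this region $Q^2=ym_B^2$ and the $B$ matrix elements are local. The equations of motion give $\langle\bar q(1-\gamma_5)\gamma^\mu b\rangle=(\overline m_bp_B^\mu/m_B^2)\langle\bar q(1-\gamma_5)b\rangle$, and the bracket becomes
\begin{equation}
{\cal P}-C_8\,\frac{\overline m_b^2}{m_B^2}\left(\frac1y+1\right)\;.
\label{hard}
\end{equation}
This agrees with \cite{kn}, from which we take the overall normalization. The singular term $1/y$ comes from $\slashed q$ in Eq.~(\ref{amp2}).

\subsection{Chromomagnetic operator in the endpoint region}
For $y\sim\Lambda/m_B$ the outgoing antiquark is soft. Color transparency then no longer separates the two mesons, so we first identify the operator that describes this region.

Let $\omega=n\cdot l$ and $\omega'=n\cdot k$. Up to terms of order $\Lambda^2$ the three virtualities are
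\begin{equation}
Q^2=2E(\omega'-\omega)\;,\qquad(q+k)^2=2E\omega'\;,\qquad(q-l)^2=-2E\omega\;.
\end{equation}
All are of order $m_B\Lambda$. The internal lines are thus perturbative and move along the photon direction; such modes are discussed in \cite{bhn}. Every numerator reduces to $E\slashed n$, and $\slashed n^2=0$ forces the index $\alpha$ to be transverse. The $C_8$ part of Eq.~(\ref{amp}) becomes proportional to
\begin{equation}
\frac{1}{\omega'-\omega+i0}\;\bar v(l)\left[\frac{\gamma^\perp_\alpha\slashed n\slashed e}{\omega'+i0}+\frac{\slashed e\slashed n\gamma^\perp_\alpha}{\omega-i0}\right]v(k)\;\bar u_s(1+\gamma_5)\gamma_\perp^\alpha\slashed n\,u_b\;.
\end{equation}
The ${\cal P}$ part has no factor $1/Q^2$ and is power suppressed here. Only the components $\omega$ and $\omega'$ of the soft momenta occur, so in position space all four fields lie on a single light ray:
\begin{eqnarray}
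{\cal O}&=&\int_0^\infty dr_1\int_{r_1}^\infty dr_2\;\big[\bar s(1+\gamma_5)\gamma_\perp^\alpha\slashed n\,T^ah_v\big](0)\nonumber\\
&&\times\sum_fQ_f\Big[\bar f(r_1n)\gamma^\perp_\alpha\slashed n\slashed e\,T^af(r_2n)-\bar f(r_2n)\slashed e\slashed n\gamma^\perp_\alpha T^af(r_1n)\Big]\;.
\label{op}
\end{eqnarray}
Here $h_v$ is the static $b$ field and we use the gauge $n\cdot A=0$. At leading power, soft gluons couple to the internal lines only through $n\cdot A$. The same holds for the coupling of gluons collinear to the $\bar K^*$ to these lines and to the $b$ quark. In a general gauge these couplings build Wilson lines along the ray. All other long-distance interactions are contained in $\langle\bar K^*|{\cal O}|\bar B\rangle$. Operators with more derivatives or gluon fields are suppressed by $\Lambda/E$.

Only the isovector part of the flavor sum, $\frac12(Q_u-Q_d)(\bar uu-\bar dd)$, contributes to $b_d-b_u$. For this part the contraction of $f$ with $\bar f$ cancels between $u$ and $d$. The color identity $T^a_{ij}T^a_{kl}=\frac12\delta_{il}\delta_{kj}-\frac1{2N}\delta_{ij}\delta_{kl}$ splits ${\cal O}$ into products of color singlets,
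\begin{equation}
\frac12\,(\bar sf)(\bar fh_v)-\frac1{2N}\,(\bar sh_v)(\bar ff)\;.
\label{fierz}
\end{equation}
Because all Wilson lines lie on one ray, they combine into a straight line inside each bilinear.

We now count colors \cite{thooft}. A connected graph with $j$ quark loops is at most of order $N^{2-j}$, and each of the two mesons gives a factor $N^{-1/2}$. With the $f\bar f$ contraction absent, there are three classes of graphs:
\begin{enumerate}
\item The first term of Eq.~(\ref{fierz}), with two unconnected quark loops, is of order $N$.
\item The same term, with the two loops connected by gluons, is of order $1/N$.
\item The second term, with one quark loop and its explicit prefactor, is of order $1/N$.
\end{enumerate}
Hence, to all orders in the soft interactions,
\begin{equation}
\langle\bar K^*|{\cal O}|\bar B\rangle_{I=1}=\tfrac12\,\langle\bar K^*|\bar sf|0\rangle\,\langle0|\bar fh_v|\bar B\rangle\left[1+O(1/N^2)\right]\;,
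\label{fact}
\end{equation}
with the charges, Dirac matrices and integrals of Eq.~(\ref{op}) understood.

Every light field in Eq.~(\ref{op}) is projected by $\slashed n$, so both bilinears have leading twist. For a transverse vector meson and a pseudoscalar meson the only such matrix elements are
\begin{eqnarray}
\langle\bar K^*|\bar s(0)\slashed n\gamma_\perp^\mu f(rn)|0\rangle&\propto&f_{K^*}^\perp\eta^\mu\int_0^1dy\,e^{iym_Br}\phi_\perp(y)\;,\nonumber\\
\langle0|\bar f(rn)\slashed n\gamma_5h_v(0)|\bar B\rangle&\propto&f_B\int_0^\infty d\omega\,e^{-i\omega r}\phi_+(\omega)\;.
\end{eqnarray}
These are the definitions of the two distribution amplitudes, and they hold for every $r$. Inserting them amounts to using the projector $\slashed\eta\slashed p\,\phi_\perp$ again, with $\omega'=ym_B$. We therefore recover the $\slashed q$ term of Eq.~(\ref{amp2}), now with $Q^2=m_B(ym_B-\omega)$ and averaged with $\phi_+(\omega)$. In Eq.~(\ref{hard}) this replaces
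\begin{equation}
\frac1y\;\to\;\int_0^\infty d\omega\,\frac{\phi_+(\omega)}{y-\omega/m_B+i0}\;.
\end{equation}
The pole is not pinched. We keep the color factor $C_F/N$ of the hard region, which differs from the factor $1/2$ of Eq.~(\ref{fact}) by $O(1/N^2)$.

To join the two regions, divide the $y$ integral at a point $\delta$ with $\Lambda/m_B\ll\delta\ll1$. Above $\delta$, Eq.~(\ref{X}) agrees with the hard result up to $O(\Lambda/(\delta m_B))$. Below $\delta$, it agrees with the endpoint result up to $O(\delta)$. It thus covers both regions and counts their overlap once, which establishes Eq.~(\ref{X}).

\subsection{Heavy quark limit of $X_\perp$}
For $z=\omega/m_B<1$ one has
\begin{equation}
\int_0^1\frac{dy\,\psi(y)}{y-z+i0}=\psi(z)\left[\ln\frac{1-z}{z}-i\pi\right]+\int_0^1dy\,\frac{\psi(y)-\psi(z)}{y-z}\;.
\label{pv}
\end{equation}
Taking $z\to0$ and inserting the three terms of Eq.~(\ref{psi}), we obtain
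\begin{equation}
X_\perp\to2\,(1+3a_1^\perp+6a_2^\perp)\left(\ln\frac{m_B}{\omega_B}-i\pi\right)-1-11a_1^\perp-31a_2^\perp\;,
\label{limit}
\end{equation}
where $\ln\omega_B=\int d\omega\,\phi_+(\omega)\ln\omega$. The free parameter of Eq.~(\ref{cutoff}) is therefore
\begin{equation}
X=\ln\frac{m_B}{\omega_B}-i\pi\;.
\end{equation}
The imaginary part describes an on-shell gluon that converts into the photon by scattering on the spectator. It does not depend on $\phi_+$. Since $\pi>\ln(m_B/\Lambda_h)=2.36$, this leading-power value lies outside the range $\varrho\le1$.

\subsection{Annihilation through scalar densities}
The largest contribution to $\Delta_0$ comes from $Q_6=-2\sum_q[\bar s(1+\gamma_5)q][\bar q(1-\gamma_5)b]$. Both bilinears are color singlets. An interaction between them needs at least two gluons and is of relative order $1/N^2$. The penguin contractions are already contained in ${\cal P}$.

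The Fierz transformation adds no finite term to the one-loop graphs within each bilinear. In $d=4-2\epsilon$ dimensions, their ultraviolet pole multiplies $\gamma_\alpha\gamma_\rho\gamma_\mu\otimes\gamma^\mu\gamma^\rho\gamma^\alpha$ in the original left-right form of $Q_6$. The NDR scheme reduces this to $16(1-\epsilon)\,\gamma_\mu\otimes\gamma^\mu$ \cite{bmu}. For a scalar density the corresponding factor is $d^2=16(1-\epsilon)+O(\epsilon^2)$, which is the same.

The amplitude is therefore a product of matrix elements of $\overline{\rm MS}$ densities. A scalar density cannot create a transverse $\bar K^*$ alone, so the product is
\begin{equation}
\langle\bar K^*\gamma|\bar s(1+\gamma_5)q|0\rangle\,\langle0|\bar q(1-\gamma_5)b|\bar B\rangle\;.
\end{equation}
The second factor is $f_Bm_B^2/\overline m_b(\mu)$ to all orders, up to a phase convention. We need the one-loop correction to the $Q_q$ part of the first.

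By charge conjugation we may let the photon be emitted from a quark of momentum $k=yp$, and we move $\gamma_5$ onto an external spinor. The tree graph is $\bar u(k)\slashed e\slashed q\,v(\bar yp)/P^2$, with $P=k+q$ and $P^2=ym_B^2$. In Feynman gauge the external self-energies are scaleless and four graphs remain. We give each in units of $a_s$ times the tree graph.

The self-energy of the internal quark gives
\begin{equation}
t_\Sigma=e^{-\epsilon(L+\ln y)}\left(-\frac1\epsilon-1\right)\;.
\end{equation}
The correction to a vertex $\Gamma$ between quark momenta $p_1$ and $p_2$ is
\begin{equation}
a_s\int dx_1dx_2\left(\frac{\mu^2}{\Delta}\right)^{\epsilon}\left[\frac{\gamma^\alpha\gamma^\rho\,\Gamma\,\gamma_\rho\gamma_\alpha}{2\epsilon}-\frac{\gamma^\alpha\slashed A\,\Gamma\,\slashed B\gamma_\alpha}{\Delta}\right]\;,
\end{equation}
where $x_1,x_2\ge0$, $x_3=1-x_1-x_2\ge0$, and
\begin{eqnarray}
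&&A=(1-x_1)p_1-x_2p_2\;,\qquad B=(1-x_2)p_2-x_1p_1\;,\nonumber\\
&&\Delta=-x_1x_3p_1^2-x_2x_3p_2^2-x_1x_2(p_1-p_2)^2-i0\;.
\end{eqnarray}

At the photon vertex $p_1=k$, $p_2=P$ and $\Delta=-x_2x_3P^2$. Acting on $\bar u(k)$, the second numerator equals $2x_3P^2(1-x_2+\epsilon x_2)\slashed e$. Thus
\begin{eqnarray}
t_\gamma&=&e^{-\epsilon(L+\ln y)}\int\frac{dx_2dx_3}{(x_2x_3)^{\epsilon}}\left[\frac{2(1-\epsilon)^2}{\epsilon}+\frac{2(1-x_2)}{x_2}+2\epsilon\right]\nonumber\\
&=&e^{-\epsilon(L+\ln y)}\left(-\frac1\epsilon-4\right)\;.
\end{eqnarray}

At the scalar vertex $p_1=P$ and $p_2=-\bar yp$. With $D=x_2+yx_3$ one finds $A=(1-x_1)q+Dp$, $B=-x_1q-(1-D)p$ and $\Delta=-x_1Dm_B^2$. Between $\slashed q$ and $v(\bar yp)$ the product $\slashed A\slashed B$ equals $\Delta$, so that
\begin{equation}
t_S=e^{-\epsilon L}\int\frac{dx_1dx_2}{(x_1D)^{\epsilon}}\left[\frac{d^2}{2\epsilon}-2(1-\epsilon)-\frac{2(1-x_1)(1-D)}{x_1D}\right]\;.
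\end{equation}
We substitute $D=(1-x_1)w$, with $y<w<1$ and measure $(1-x_1)\,dx_1dw/\bar y$. The three terms integrate to
\begin{equation}
\frac4\epsilon+8+\frac{4y\ln y}{\bar y}\;,\qquad-1\;,\qquad-\frac2\epsilon\Big(1+\frac{\ln y}{\bar y}\Big)-5+\frac{\ln^2y-2(1+y)\ln y}{\bar y}\;,
\end{equation}
and therefore
\begin{equation}
t_S=e^{-\epsilon L}\left[\frac2\epsilon\Big(1-\frac{\ln y}{\bar y}\Big)+2+\frac{\ln^2y}{\bar y}-2\ln y\right]\;.
\end{equation}

The box graph has denominators $r^2$, $(r+q)^2$, $(r-p)^2$ and $(r-k)^2$. With Feynman parameters $x_q$, $x_p$, $x_k$ for the last three, $\Delta=-m_B^2x_q(x_p+yx_k)$, and a pole can arise only from $x_q\to0$. Since $\gamma_\alpha\slashed p\slashed\eta\gamma^\alpha=(d-4)\slashed p\slashed\eta$, the numerator is
\begin{equation}
(d-4)\left\{r^2\,\mathrm{Tr}\big[\slashed p\slashed\eta\slashed r\slashed e\big]+\mathrm{Tr}\big[\slashed p\slashed\eta\slashed r\slashed e\slashed q\slashed r\big]\right\}\;.
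\end{equation}
The first trace is proportional to $p\cdot r$, hence to $x_q$, and its integral is finite. The second vanishes if either $r$ is replaced by $p$ or $q$. Its remaining part is a simple pole times $\gamma^\rho\slashed e\slashed q\gamma_\rho=(d-4)\slashed e\slashed q$, and is also finite. The overall factor $d-4$ then makes the box vanish.

The sum of the graphs is
\begin{equation}
t_\Sigma+t_\gamma+t_S=-\frac{2\ln y}{\epsilon\,\bar y}+\frac{2L\ln y+\ln^2y}{\bar y}-3\;.
\end{equation}
The $\overline{\rm MS}$ counterterms of the density and of the distribution amplitude remove the pole, which gives Eq.~(\ref{t}). Its convolution is
\begin{equation}
\int_0^1dy\,\psi\,t=1-4L+a_1^\perp(6-6L)+a_2^\perp\left(\frac{94}9-\frac{22}3L\right)\;.
\label{mom}
\end{equation}

There are two independent checks. First,
\begin{equation}
\bar y\,t(y)+y\,t(\bar y)=2L\ln(y\bar y)+\ln^2y+\ln^2\bar y-3
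\end{equation}
is exactly the one-loop function for $h\to V\gamma$ \cite{wy,koenig}, where both quarks have the same charge. Second, for asymptotic $\phi_\perp$, Eq.~(\ref{mom}) reproduces the term $-8(NC_6+C_5)\ln\mu$ that was inferred from the renormalization group in Eq.~(14) of \cite{kn}.

\subsection{Annihilation through vector currents}\label{vec}
The operators $Q_4$ and $Q_1^u$ are products of color-singlet $V-A$ currents, and the same color argument applies. The NDR factor is now $4(1-2\epsilon)$, which equals $(d-2)^2$ up to $O(\epsilon^2)$, so again no finite term arises. One current gives $f_{K^*}m_{K^*}$. The other gives the $B\to\gamma$ form factors, which at leading power are \cite{ds,br}
\begin{equation}
F_V=F_A=\frac{Q_qm_Bf_B}{2E\lambda_B}\,R\;.
\end{equation}
The factor $R=1+O(\alpha_s)$ is given in \cite{br}. Evaluated at $E=m_B/2$, it multiplies the annihilation terms in Eq.~(\ref{K2}). Applying it also to the penguin loop changes only higher orders.

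Finally, $Q_3$, $Q_5$ and $Q_2^u$ each consist of $1/N$ times one of the singlet operators above and a color-octet remainder. As $C_{3,5}/C_{4,6}$ and $C_2/C_1$ are $O(1/N)$, their whole contribution is of relative order $1/N^2$. We keep their singlet parts only. This completes the derivation of Eqs.~(\ref{K1}) and (\ref{K2}).

\section{Standard Model prediction}
We set $\mu=\overline m_b=4.2$~GeV and $\alpha_s=0.224$, and use \cite{bbns,bb}
\begin{eqnarray}
&&C_{1\cdots6}=(1.081,\,-0.190,\,0.014,\,-0.036,\,0.009,\,-0.042)\;,\nonumber\\
&&C_8=-0.151\;,\qquad a_7^c=-0.407-0.026\,i\;.
\end{eqnarray}
The $K^*$ parameters of \cite{bsz}, evolved to this scale, are $f_{K^*}=0.204$~GeV, $f_{K^*}^\perp=0.141(5)$~GeV, $a_1^\perp=0.032(24)$ and $a_2^\perp=0.067(54)$. We adopt $f_B=0.190$~GeV, $T_1=0.30(3)$, $\lambda_B=0.40(10)$~GeV, $R=0.75(10)$ and $\mathrm{Re}(\lambda_u/\lambda_c)=0.008$.

For $\phi_+=\omega\,e^{-\omega/\lambda_B}/\lambda_B^2$ \cite{gn}, the average of Eq.~(\ref{pv}) follows from $\langle z^j\rangle=\Gamma(j+2)(\lambda_B/m_B)^j$ and its derivative with respect to $j$. The integral of $\psi$ is $1.10$, and the two terms of Eq.~(\ref{pv}) give $4.64-6.67\,i$ and $-3.69$. Hence
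\begin{equation}
X_\perp=(2.0\pm1.6)-(6.7\pm3.0)\,i\;.
\end{equation}
The errors combine the variation of the inputs, an estimate $|X_\perp|/N^2$ of the color corrections, and the full difference from the limiting value $3.0-9.4\,i$ of Eq.~(\ref{limit}). With the same inputs, Eq.~(\ref{cutoff}) allows a disk of radius $7.1$ around $3.6$.

This result can be compared with the sum rule calculation \cite{dlz}, where the amplitude is written as $C_7T_1+C_8G_1$. We obtain
\begin{equation}
G_1^{B^-}-G_1^{\bar B^0}=\frac{12\pi^2f_Bf_{K^*}^\perp a_s}{Nm_B^2}\,X_\perp=(0.18-0.60\,i)\times10^{-2}\;.
\end{equation}
Table~2 of \cite{dlz} gives $(0.09-0.60\,i)\times10^{-2}$ for this difference, with errors of 26--28\% on each of the two entries. The two methods agree within their errors, including the large strong phase.

For the charm loop we use the averages of $G(s_c,y)$ that follow from \cite{kn}, namely $2.33+0.67\,i$ with weight $\psi$ and $2.32+0.50\,i$ with weight $g$. For the other loops we use $G(0,y)=\frac{10}9-\frac23\ln y+\frac{2\pi i}3$ and $G(1,y)\simeq2y/15$. Then
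\begin{equation}
\int\psi\,t=-0.25+14.7\,i\;,\qquad\int\psi\,{\cal P}=-1.21-0.24\,i\;,\qquad\int g\,{\cal P}=-1.07-0.04\,i\;.
\end{equation}
At this scale the one-loop correction leaves the real part of the dominant amplitude almost unchanged and gives it a phase of $18^\circ$.

The three terms of $K_1$ contribute $6.38\%$ (annihilation), $1.43\%$ (penguin loops) and $-0.18\%$ ($C_8$) to the CP-averaged asymmetry, and $K_{2q}$ contributes $-1.62\%$. The total is
\begin{equation}
\Delta_0^{\rm SM}=(6.0\pm1.1)\%\;.
\label{sm}
\end{equation}
The error is the quadratic sum of the following estimates, in percent:
\begin{center}
\begin{tabular}{ccccccccc}
\hline
$T_1$&$R/\lambda_B$&$a_{1,2}^\perp$&$\mu$&$f_{K^*}^\perp$&$a_7^c$&octet terms&$m_c$&$X_\perp$\\
\hline
0.6&0.5&0.4&0.4&0.3&0.3&0.3&0.2&0.2\\
\hline
\end{tabular}
\end{center}
The scale is varied between $m_b/2$ and $2m_b$ at fixed $\overline m_bT_1a_7^c$. The entries for $a_7^c$ and for the omitted octet terms are assigned 5\% errors.

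With the same inputs, the cutoff model gives an error of $0.8\%$ and varying $\mu_0$ by a factor of two gives $0.5\%$. These two model errors are now replaced by $0.2\%$ and $0.3\%$. Eq.~(\ref{sm}) does not include higher powers of $\Lambda/m_b$, or the isospin breaking in $T_1$ itself, estimated at $0.5\%$ in \cite{kn}. Allowing a further 20\% for these effects gives a total error of $1.6\%$. This compares with $2.6\%$ in \cite{lz}, although the two error budgets are not constructed in the same way.

\section{Constraints}
In supersymmetry with minimal flavor violation, the charged Higgs and chargino loops affect this observable through $C_7$ and $C_8$. For real Wilson coefficients at $\mu=m_b$, our result takes the form
\begin{equation}
\Delta_0=-\frac{0.30}{T_1}\;\mathrm{Re}\,\frac{(2.47+0.92\,i)+(0.62-2.00\,i)\,C_8}{a_7^c}\times10^{-2}\;,
\end{equation}
which can be applied to each point of a parameter scan.

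As an example, let $a_7^c$ be $\rho$ times its Standard Model value, with $C_8$ unchanged. The Belle measurement $\Delta_0=(6.2\pm2.0)\%$ \cite{belle} and the total theoretical error above require $(6.2\rho-6.0)^2<1.96^2\,(2.0^2\rho^2+1.6^2)$, or
\begin{equation}
0.4<\rho<2.8\qquad(95\%\ \mbox{C.L.})\;.
\end{equation}
The experimental error is now the larger one. This constraint remains much weaker than the one from the inclusive rate. In particular, it does not improve the bound $M_{H^\pm}>670$~GeV in the two-Higgs-doublet model II \cite{misiak}.

\section{Conclusion}
The endpoint region of the chromomagnetic contribution to $\Delta_0$ is described by an operator on one light ray, whose isovector matrix element factorizes up to $O(1/N^2)$. This turns the divergent integral of the formula used in SuperIso into a finite convolution with a calculable phase. Together with the one-loop annihilation kernel, it removes the four model parameters $\Lambda_h$, $\varrho$, $\varphi$ and $\mu_0$.

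The $1/N^2$ terms and the higher power corrections have only been estimated here. Calculating them, together with the three-particle terms in $K_{2q}$, is the next step.

\end{document}
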